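\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Contractibility of disconnected curves]{Contractibility of disconnected curves on a rational surface}
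\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a reduced curve on a smooth rational complex surface $S$, with $\kod(S,D)=-\infty$. Calabri and Ciliberto proved that a connected $D$ can be contracted to smooth points by a birational map which does not blow up an assigned cluster. We prove the same for an arbitrary $D$, unless the log minimal model program contracts $D$ and ends with a log del Pezzo surface $X$ of rank 1 whose local fundamental groups all have order smaller than $4/K_X^2$. There are infinitely many such surfaces. We prove that the conclusion fails for the minimal resolutions of all but finitely many of them, and that exceptions do occur. As applications, we show that the theorem of Calabri and Ciliberto is false for curves with two connected components, and we classify the non--contractible curves with $\kod(S,D)=-\infty$ and at most nine irreducible components.
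\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a smooth, projective, rational, complex surface and $D$ is a reduced curve on it. One calls $(S,D)$ \emph{contractible} if some birational map from $S$ to a smooth projective surface sends every component of $D$ to a point. As in \cite{CC2}, one may also assign a \emph{cluster} $\fK$, i.e., a finite set of proper or infinitely near points of $S$. The triple $(S,D,\fK)$ is \emph{contractible} if the map can be chosen so that, in addition, no point of $\fK$ becomes a curve. For plane curves, deciding contractibility is a classical question on Cremona transformations, whose history is told in \cite{CC1}.

Let $\kod(S,D)$ be the Iitaka dimension of $K_S+D$. After blowing up one may assume that $D$ is smooth, and then $\kod(S,D)=-\infty$ is necessary for contractibility. Kumar and Murthy \cite{KuM} showed that it is sufficient if $D$ is irreducible, and Iitaka \cite{Ii} if $D$ has two irreducible components. With no bound on the number of components, one has:

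\begin{theorem}[{Calabri--Ciliberto, \cite[Theorem 3.1]{CC2}}]\label{thm:CC}
If $D$ is connected and $\kod(S,D)=-\infty$, then $(S,D,\fK)$ is contractible for every cluster $\fK$.
\end{theorem}

This is a partial answer to the following question of the same authors.

\begin{problem}[\cite{CC2}]\label{prob}
Is every pair $(S,D)$ with $\kod(S,D)=-\infty$ contractible?
\end{problem}

They also settled the case of unions of at least 12 lines \cite{CC1}. For disconnected $D$, their Theorem 6.1 in \cite{CC2} leaves two cases open: exceptional divisors of log del Pezzo surfaces of rank 1, and curves containing a non--admissible fork. For surfaces in $\PP^3$, Mella \cite{Me} gave a negative answer to the analogous question.

The purpose of this paper is to find the condition which should replace connectedness in Theorem \ref{thm:CC}. Let $X$ be a log del Pezzo surface of rank 1, and write it near a point $x$ as $\CC^2/G_x$, where $G_x$ is the local fundamental group. We call $X$ \emph{thin} if
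\[
|G_x|\cdot K_X^2<4\quad\text{for all } x\in X.
\]
After the preliminaries of \S\ref{sec:prel}, we prove in Theorem \ref{thm:main} that the conclusion of Theorem \ref{thm:CC} holds for every $D$ with $\kod(S,D)=-\infty$, unless the log minimal model program contracts $D$ and ends with a thin surface. This never happens for connected $D$.

Our main result is the converse, Theorem \ref{thm:conv}. \emph{For all but finitely many thin surfaces, the conclusion of Theorem \ref{thm:CC} fails for the minimal resolution.} The exceptions cannot be removed from this statement. Among the infinitely many thin surfaces with at most one non--Du Val point there is exactly one exception. We have not determined the remaining ones, but we prove that their log discrepancies are at least $1/13$.

In \S\ref{sec:appl} we give two applications. The answer to Problem \ref{prob} is negative already for curves with two connected components (Proposition \ref{prop:two}). For curves with at most nine irreducible components, the only obstruction is the presence of one of four explicit configurations (Theorem \ref{thm:nine}).

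Theorem \ref{thm:main} rests on the structure theorem of Miyanishi and Tsunoda \cite{MT}. For the converse we adapt the Noether--Fano method, as used by Segre, Manin and Iskovskikh for surfaces over non--closed fields (see \cite{Is}); Mella and Polastri \cite{MP} applied it to irreducible plane curves. Extracting a divisor and contracting the other extremal ray is also the basic step in the work of Keel and McKernan \cite{KMc}. The surfaces of \S\ref{ssec:one} occur there, in \cite{La}, and in the work of Palka and Pe\l ka \cite{PP1,PP2}, which is organized around rulings of small degree on the exceptional divisor. The use of the logarithmic tangent sheaf follows Flenner and Zaidenberg \cite{FZ}, and the constant $1/13$ comes from Liu and Shokurov \cite{LS}. We need the classification of log del Pezzo surfaces of rank 1 only in the Gorenstein case.

\subsection*{Notation}
We write $\sim$ for linear and $\equiv$ for numerical equivalence. For the minimal model program (MMP) and the terms klt, plt, lc we refer to \cite{KoM}, and for weak del Pezzo surfaces to \cite[Chapter 8]{Do}. A \emph{log del Pezzo surface} is a projective klt surface with $-K$ ample, and its \emph{rank} is its Picard number. The symbol $[b_1,\dots,b_k]$ denotes a chain of smooth rational curves with self--intersections $-b_i$, or the corresponding singularity. Du Val points are denoted by $\sA_k,\sD_k,\sE_k$. The \emph{type} of a surface is the list of its singularities.

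\section{Preliminaries}\label{sec:prel}

\subsection{Rulings}
A \emph{divisor over} $S$ is an irreducible curve on a smooth projective model of $S$, identified with its valuation. It is \emph{exceptional over} a normal projective model $X$ if its centre on $X$ is a point. A finite set $\cV$ of divisors over $S$ is \emph{contractible} if all its elements are exceptional over one smooth model. Thus $(S,D,\fK)$ is contractible if and only if so is the set $\cV(D,\fK)$, formed by the components of $D$ and the exceptional curves of the points of $\fK$.

A \emph{ruling} is a pencil $\cF$ whose general member is irreducible and rational. For a divisor $w$ over $S$, the number $F\cdot w$ is computed on any smooth model on which $w$ is a curve and $\cF$ is base point free, with fibre $F$. We call $w$ \emph{horizontal} if $F\cdot w>0$.

\begin{lemma}\label{lem:ruling}
For a finite set $\cV$ of divisors over $S$, all of them rational curves, the following are equivalent:
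\begin{enumerate}
\item[(a)] $\cV$ is contractible;
\item[(b)] there is a ruling for which no element of $\cV$ is horizontal;
\item[(c)] there is a ruling with $\sum_{w\in\cV}F\cdot w\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) holds, then $\cV$ is exceptional over some $\FF_n$ or over $\PP^2$. The fibres of $\FF_n$, or the lines through a general point, give (b). If (b) holds, realize the ruling on some $\FF_n$ and make an elementary transformation at a general point of each fibre belonging to $\cV$. This gives (a). It remains to prove that (c) implies (b). Write $\CC(S)=\CC(x,y)$, where $x$ defines the ruling.

Suppose first that the horizontal elements of $\cV$ are sections. We may assume that they are among $y=0$ and $y=\infty$, and that the other elements lie over finite values of $x$. Let $f(x)$ be a polynomial vanishing to high order at these values. Then $yf(x)$ has a zero or a pole along each element of $\cV$, so it defines a ruling as in (b).

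Suppose now that $\cV$ contains a bisection. Since it is rational, we may choose $x,y$ so that its equation is $y^2=x$. Set $t=\sqrt x$ and
\[
z=\frac{y-t}{y+t}\cdot\frac{f(t)}{f(-t)}.
\]
Here, for each $a\ne0,\infty$ lying below a non--horizontal element of $\cV$, the polynomial $f$ vanishes to high order at one square root of $a$ and not at the other. The field $\CC(S)$ is the fixed field of $(t,z)\mapsto(-t,1/z)$. So $z+1/z$ defines a ruling, and $t$ is a coordinate on its general fibre. This function has a pole along every element of $\cV$, except perhaps those over $x=0$ and $x=\infty$. On a general fibre $x=t^2$ has one zero and one pole. Hence the horizontal elements are now at most two sections, and the first case applies.
\end{proof}

Let $B$ be a reduced divisor on a normal projective model $X$. We say that $(X,B)$ is \emph{$\CC^*$--ruled} if there is a ruling with $\sum F\cdot w\le2$, where $w$ runs over the components of $B$ and all divisors exceptional over $X$. If $B=0$ we say that $X$ is $\CC^*$--ruled. The property passes to any other pair for which the range of $w$ is smaller.

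\begin{theorem}[{Miyanishi--Tsunoda \cite{MT}; see also \cite[Theorem 1.2]{PP1}}]\label{thm:MT}
If $X$ has rank $1$, $B\ne0$ and $-(K_X+B)$ is ample, then $(X,B)$ is $\CC^*$--ruled.
\end{theorem}

\subsection{Moving the base points}

\begin{lemma}\label{lem:move}
Let $D$ be smooth and let $\cF$ be a ruling for which no component of $D$ is horizontal. Then there is another such ruling, in the same class of $\Pic(S)$, which becomes base point free after blowing up distinct points of $S$. Each of these points can be taken very general on $S$ or very general on a component of $D$.
\end{lemma}

\begin{proof}
Resolve the base points of $\cF$ by $k$ blow--ups. Each centre lies on the proper transform of at most one component of $D$. Consider all sequences of $k$ blow--ups in which the $j$--th centre lies on the proper transform of the same component, if there is one, and is arbitrary otherwise. They form a smooth family over a smooth irreducible base. For a general member the centres are distinct points of $S$, and the proper transforms of the components of $D$ have the same classes as in the original sequence.

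A general fibre of $\cF$ is a smooth rational curve with trivial normal bundle. So it deforms to all nearby members of the family, where it moves in a base point free pencil. Its intersection numbers with the above classes remain zero.
\end{proof}

\begin{corollary}\label{cor:cluster}
If $D$ is smooth and $(S,D)$ is contractible, then $(S,D,\fK)$ is contractible for every $\fK$.
\end{corollary}

\begin{proof}
Move the base points off the support of $\fK$ and use Lemma \ref{lem:ruling}.
\end{proof}

\subsection{Log del Pezzo surfaces of rank 1}
Let $X$ be a log del Pezzo surface of rank 1, and denote by $L$ the pull--back of $-K_X$ to any surface dominating $X$. For $w$ exceptional over $X$, let $X_w\to X$ be the birational morphism whose only exceptional curve is $w$. Let $A(w)$ be the log discrepancy of $w$, set $\theta(w)=-1/w^2$ (computed on $X_w$), and let $w(M)$ be the coefficient of $w$ in the pull--back of a divisor $M$. The Mori cone of $X_w$ has two rays. One is spanned by $w$, and we call the other one the \emph{second ray}.

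If $w$ has centre $x$, then
\begin{equation}\label{eq:vol}
A(w)^2\ge\frac{4\,\theta(w)}{|G_x|}.
\end{equation}
Indeed, for divisible $k$ the ideal $\{w\ge k\}$ has multiplicity $k^2/\theta(w)$ and lc threshold at most $A(w)/k$. Pull it back to $\CC^2$, where the multiplicity times the square of the threshold is at least 4 by \cite{dFEM}. Equality holds in \eqref{eq:vol} for the divisor $w_x$ induced by the blow--up of the origin of $\CC^2$.

Let $Y\to X$ be a resolution, with reduced exceptional divisor $D$. For a component $E$ of $D$, let $\omega_E$ be the effective $\QQ$--divisor supported on $D$ which has intersection $-1$ with $E$ and $0$ with the other components. Then $\theta(E)=-\omega_E^2$. For a chain $E_1+\dots+E_k$ of type $\sA_k$ we write $\omega_i=\omega_{E_i}$, and $-\omega_i\cdot\omega_j=i(k+1-j)/(k+1)$ for $i\le j$. The image in $X$ of a curve $C\not\subset D$ has self--intersection
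\begin{equation}\label{eq:image}
C^2-\Big(\sum (C\cdot E)\,\omega_E\Big)^2\ \ge\ C^2+\sum(C\cdot E)\,\theta(E).
\end{equation}
We use these notions on other klt surfaces too, adding a subscript. Finally, $K_Y$ and the components of $D$ span a sublattice of finite index in the unimodular lattice $\Pic(Y)$. Hence
\begin{equation}\label{eq:square}
K_X^2\cdot|\det D|\quad\text{is a perfect square,}
\end{equation}
where $\det D$ is the determinant of the intersection matrix.

Let $\cF$ be a ruling on $X$, let $w_j$ be its horizontal divisors which are exceptional over $X$, and set $m_j=F\cdot w_j$. The equalities $K\cdot F=-2$ and $F^2=0$ read
\begin{equation}\label{eq:NF}
-K_X\cdot\cF=2+\sum m_j\big(A(w_j)-1\big),\qquad \cF^2=\sum m_j\,w_j(\cF).
\end{equation}

\begin{lemma}\label{lem:lc}
If $X$ is not $\CC^*$--ruled, then $(X,M)$ is lc for every effective $\QQ$--divisor $M\equiv-K_X$.
\end{lemma}

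\begin{proof}
Suppose that the lc threshold $c$ of $M$ is smaller than 1. If a curve $B$ has coefficient 1 in $cM$, then $-(K_X+B)$ is ample, against Theorem \ref{thm:MT}. Otherwise $A(w)=c\,w(M)$ for some exceptional $w$. On $X_w$ the pair $w+cM$ is lc and $K+w+cM\equiv-(1-c)L$, so the second ray can be contracted. If the contraction is a fibration, its fibres are rational and $F\cdot w\le1$. If it is birational, Theorem \ref{thm:MT} applies to the image of $(X_w,w)$. In both cases $X$ is $\CC^*$--ruled.
\end{proof}

\begin{prop}\label{prop:thin}
A log del Pezzo surface of rank $1$ is $\CC^*$--ruled if and only if it is not thin.
\end{prop}

\begin{proof}
Let $\cF$ be a ruling with $\sum m_j\le2$, and set $g=\max|G_x|$. The proper transform of $\cF$ on $X_{w_j}$ is nef, so $w_j(\cF)^2\le\theta(w_j)\cF^2$. By \eqref{eq:NF} and \eqref{eq:vol},
\[
\sqrt{\cF^2}\le\sum m_j\sqrt{\theta(w_j)}\le\frac{\sqrt g}2\sum m_jA(w_j)\le\frac{\sqrt g}2(-K_X\cdot\cF)=\frac{\sqrt{gK_X^2}}2\sqrt{\cF^2}.
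\]
So $X$ is not thin.

Conversely, suppose that $|G_x|K_X^2\ge4$ and that $X$ is not $\CC^*$--ruled. Take $w=w_x$. On the klt surface $X_w$ consider $H=-(K+w)=L-A(w)w$. Then $H^2\ge0$, $H\cdot L>0$ and $H\cdot w>0$. By Lemma \ref{lem:lc}, $H$ is not big. Hence $H$ is nef, $H^2=0$, and $kH-K=(k+1)H+w$ is ample for $k\gg0$. By the base point free theorem, $H$ defines a fibration. It satisfies $K\cdot F=-w\cdot F<0$, so $F$ is rational and $w\cdot F=2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $X$ be thin, and let $D=D_1+\dots+D_\ell$ be the exceptional divisor of its minimal resolution $Y$. Then
\[
K_X^2\le K_Y\cdot(K_Y+D)=1,\qquad \sum(3+D_i^2)=8.
\]
There are only finitely many thin surfaces with given $\ell$, and only finitely many whose log discrepancies are at least a given $\varepsilon>0$.
\end{prop}

\begin{proof}
Set $\mathcal T=T_Y(-\log D)$. If $H^0(\mathcal T)\ne0$, the additive or the multiplicative group acts non--trivially on $(Y,D)$, and its orbits show that $X$ is $\CC^*$--ruled. So $H^0(\mathcal T)=0$. By Serre duality and restriction to $Y\setminus D$, the dual of $H^2(\mathcal T)$ embeds in the dual of $H^2(X,T_X)$. The latter vanishes on an lc surface with $-K$ big \cite[Proposition 3.1]{HP}. Since $K_Y^2=9-\ell$, Riemann--Roch gives
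\[
-h^1(\mathcal T)=2K_Y^2-10-\sum(D_i^2+1)=K_Y\cdot(K_Y+D)-1=8-\sum(3+D_i^2).
\]
On the other hand $-L=K_Y+\Delta$ with $0\le\Delta\le D$, and $K_Y\cdot D_i\ge0$. Therefore $0<K_X^2=K_Y\cdot(K_Y+\Delta)\le K_Y\cdot(K_Y+D)$. This proves the formulas, and also that $H^1(\mathcal T)=0$, so $(Y,D)$ is rigid.

Log del Pezzo surfaces with log discrepancies at least $\varepsilon$ form a bounded family \cite{Al}, and a bounded family contains only finitely many rigid pairs. For given $\ell$, the second formula leaves finitely many types, hence it bounds the log discrepancies from below.
\end{proof}

\section{The contraction theorem}\label{sec:main}

If $\kod(S,D)=-\infty$, then $D$ has simple normal crossings and rational components \cite[\S2]{CC2}. The $(K_S+D)$--MMP gives a birational morphism $S\to X$ such that $(X,B)$ is a Mori fibre space, where $B$ is the image divisor of $D$. We call $(X,B)$ a \emph{Mori model} of $(S,D)$.

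\begin{theorem}\label{thm:main}
Assume that $\kod(S,D)=-\infty$, and let $(X,B)$ be any Mori model of $(S,D)$. Then $(S,D,\fK)$ is contractible for every cluster $\fK$, unless $B=0$ and $X$ is thin.
\end{theorem}

\begin{proof}
Every element of $\cV(D,\fK)$ is rational, and it is a component of $B$ or is exceptional over $X$. By Lemma \ref{lem:ruling} it suffices to see that $(X,B)$ is $\CC^*$--ruled. If $X$ is fibred over a curve, then $B\cdot F\le1$. If $X$ has rank 1, apply Theorem \ref{thm:MT} when $B\neq0$ and Proposition \ref{prop:thin} when $B=0$.
\end{proof}

\begin{remark}\label{rem:conn}
Suppose that $B=0$. A curve not in $D$ which is contracted by the MMP has $A>1$. Hence the exceptional curves of the minimal resolution of $X$ are components of $D$. In particular, if $D$ is connected then $X$ has at most one singular point, and it is not thin by Proposition \ref{prop:one} below. So Theorem \ref{thm:main} contains Theorem \ref{thm:CC}.
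\end{remark}

A \emph{nodal resolution} of $X$ is a pair $(Y,D)$ obtained from the minimal resolution by successively blowing up nodes of the exceptional divisor (possibly none), where $D$ is the whole reduced exceptional divisor. Its components are the \emph{nodal divisors} over $X$. Note that $\kod(Y,D)=-\infty$.

\begin{corollary}\label{cor:core}
If $\kod(S,D)=-\infty$ and $(S,D,\fK)$ is not contractible, then $\cV(D,\fK)$ contains all the components of a non--contractible nodal resolution of a thin surface. In particular, for each $\ell$ there are, up to birational maps, only finitely many counterexamples to Problem \ref{prob} which have $\ell$ components and are minimal under inclusion.
\end{corollary}

\begin{proof}
Blow up $S$ so that $\cV=\cV(D,\fK)$ is the set of components of a smooth curve. The log Kodaira dimension remains $-\infty$. By Theorem \ref{thm:main} and Remark \ref{rem:conn}, $\cV$ is exceptional over a thin surface and contains the exceptional curves of its minimal resolution. Starting from this resolution, blow up nodes as long as the new curve belongs to $\cV$. We get a nodal resolution $(Y,D_Y)$.

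Now blow up all the nodes of $D_Y$. The proper transform of $D_Y$ is smooth, and the other elements of $\cV$ are exceptional over the new surface. By Corollary \ref{cor:cluster}, $(Y,D_Y)$ is not contractible. The last assertion follows from Proposition \ref{prop:rigid}.
\end{proof}

\section{The converse}\label{sec:conv}

We call a thin surface \emph{sporadic} if its minimal resolution $(Y,D)$ satisfies the conclusion of Theorem \ref{thm:CC}, i.e., $(Y,D,\fK)$ is contractible for every $\fK$. This section contains the proof of:

\begin{theorem}\label{thm:conv}
{\rm(i)} There are only finitely many sporadic surfaces. All their log discrepancies are at least $1/13$.

{\rm(ii)} There is exactly one sporadic surface with at most one non--Du Val point. It has type $\sA_7+[3,2]$ and $K^2=2/5$.
\end{theorem}

\subsection{Links}
Let $(Y,D)$ be a nodal resolution of a thin surface $X$ and let $p\in D$. Let $\tilde Y$ be the blow--up of $Y$ at $p$, let $e$ be its exceptional curve and $\tilde D$ the proper transform of $D$. The contraction of $\tilde D$ is the surface $Z=X_e$, and
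\begin{equation}\label{eq:KZ}
K_Z^2=K_X^2-\frac{(A(e)-1)^2}{\theta(e)}.
\end{equation}
If $p$ lies on only one component $E$, then $A(e)=A(E)+1$ and $\theta(e)=\theta(E)+1$. In this case
\begin{equation}\label{eq:Q}
K_Z^2>0\iff Q(E):=\frac{A(E)^2}{K_X^2}-\theta(E)<1.
\end{equation}

Assume that $Z$ is a log del Pezzo surface. The contraction of its second ray is the \emph{link at $p$}. If it is birational, it contracts a curve $C$, and its image is a log del Pezzo surface $X'$ of rank 1. On the minimal resolution of $Z$, the curve $C$ is a $(-1)$--curve. The exceptional divisor of any resolution of $X'$ has simple normal crossings and no cycles. So $C$ misses the nodes which are blown up to get $\tilde Y$, and it is a $(-1)$--curve on $\tilde Y$ too. Contracting it we obtain a resolution $(Y',D')$ of $X'$, where $D'$ is the image of $\tilde D$. It follows that $C\cdot\tilde D\le2$, and that $C$ meets each connected component of $\tilde D$ at most once.

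We call the link \emph{stationary} if it is birational and $D'$ has the same weighted graph as $D$. Then $X'$ is thin and $(Y',D')$ is a nodal resolution, because these properties depend only on the graph.

\begin{lemma}\label{lem:NF}
Assume that $A(e)>1$ for all nodes $p$ of $D$. Let $\cF\equiv-\mu K_X$ be a ruling for which no component of $D$ is horizontal. Then $Z$ is a log del Pezzo surface for some $p$ which is a node of $D$ or a very general point of a component. If the link at this point is birational, there is a ruling $\cF'\equiv-\mu'K_{X'}$ with $\mu'<\mu$ for which no component of $D'$ is horizontal.
\end{lemma}

\begin{proof}
Blow up the nodes of $D$ and apply Lemma \ref{lem:move}. We may then assume that each $w_j$ in \eqref{eq:NF} is the blow--up of a node, of a very general point of a component, or of a point of $Y\setminus D$. By \eqref{eq:NF},
\[
\sum m_j\big(w_j(\cF)-\mu(A(w_j)-1)\big)=2\mu>0.
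\]
So one of the $w_j$, say $e$, satisfies $e(\cF)>\mu(A(e)-1)$. Its centre $p$ lies on $D$. Indeed $\cF^2=\mu^2K_X^2\le\mu^2$, so $\cF$ has multiplicity at most $\mu$ at smooth points of $X$.

Set $c=(A(e)-1)/e(\cF)$, so that $0<c<1/\mu$, and let $\cF_Z$ be the proper transform on $Z$ of a general member of $\cF$. Then $K_Z+c\cF_Z$ is the pull--back of $K_X+c\cF$, which is klt by Lemma \ref{lem:lc}. Hence $Z$ is klt. Moreover $-K_Z\equiv(1-c\mu)L+c\cF_Z$ is a positive combination of two independent nef classes, so it is ample. Finally, $\cF_Z+\mu K_Z$ is numerically a negative multiple of $e$. Pushing forward to $X'$ we get $\mu'<\mu$.
\end{proof}

\begin{corollary}\label{cor:descent}
Fix the weighted graph of a nodal resolution of a thin surface, with $A(e)>1$ at all nodes. Assume that, for every $(Y,D)$ with this graph, all links at nodes and at very general points of components are stationary. Then no such $(Y,D)$ is contractible.
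\end{corollary}

\begin{proof}
Otherwise Lemmas \ref{lem:ruling} and \ref{lem:NF} give an infinite decreasing sequence of numbers $\mu$. But $\mu K_X^2|\det D|$ is a positive integer.
\end{proof}

We say that a nodal divisor $E$ is \emph{harmless} if, for very general $p\in E$, either $Z$ is not a log del Pezzo surface, or the link is birational and $E$ is the only component of $\tilde D$ meeting $C$. In the second case the link is stationary, on every nodal resolution containing $E$. By \eqref{eq:Q}, $E$ is harmless if $Q(E)\ge1$.

\begin{corollary}\label{cor:harmless}
If all nodal divisors over all thin surfaces of a given type are harmless, then no surface of this type is sporadic.
\end{corollary}

\begin{proof}
Starting from the minimal resolution, blow up all the nodes, and repeat this $k$ times. At the nodes of the resulting divisor, $A(e)$ tends to infinity with $k$. By \eqref{eq:vol} and \eqref{eq:KZ} we have $K_Z^2\le K_X^2-4(1-1/A(e))^2/|G_x|$, which is negative for $k\gg0$ because $X$ is thin. So there are no links at nodes, and Corollary \ref{cor:descent} applies.
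\end{proof}

The next lemma will be used to identify $C$. We write the pull--back of $K_Z$ as $K_{\tilde Y}+\Delta$.

\begin{lemma}\label{lem:class}
Assume that $Z$ is a log del Pezzo surface. Let $C_0=\bar C_0-ne$, with $\bar C_0\in\Pic(Y)$, $L\cdot\bar C_0>0$, $n\ge0$ and $C_0^2=K_{\tilde Y}\cdot C_0=-1$. Assume that there is an isomorphism between the weighted graphs of $\tilde D+C_0$ and $\tilde D+e$ taking $C_0$ to $e$. Then the link is birational and $\Delta\cdot C\ge\Delta\cdot e$.
\end{lemma}

\begin{proof}
Since $L\cdot(K_{\tilde Y}-C_0)<0$, the class $C_0$ is effective by Riemann--Roch. On $Z$ one has $C_0^2=e^2<0$ and $C_0\cdot e\ge0$. So $C_0$ has a component $C\ne e$ with negative self--intersection, and $C$ spans the second ray. As $-K_Z$ is ample,
\[
1-\Delta\cdot C=-K_Z\cdot C\le-K_Z\cdot C_0=1-\Delta\cdot e.\qedhere
\]
\end{proof}

\subsection{Links at log canonical places}

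\begin{lemma}\label{lem:CY}
Let $X_0$ be a log del Pezzo surface of rank $1$ and $B$ an irreducible rational curve on it, with $(X_0,B)$ lc, $K_{X_0}+B\equiv0$ and $B^2>1$. If $(X_0,B)$ is not $\CC^*$--ruled, then $X_0$ is Gorenstein of degree $2$ or $3$.
\end{lemma}

\begin{proof}
\noindent{\bf Case 1: the pair is not plt at a point $x$.} Near $x$ it is the quotient of $(\CC^2,\{z_1z_2=0\})$ by $G_x$. Extract $w=w_x$ and let $B'$ be the proper transform of $B$. Then $K+w+B'\equiv0$ and $B'^2=B^2-4/|G_x|$.

Suppose that $B'^2\ge0$. Then the second ray is $K$--negative. If it defines a fibration, then $(w+B')\cdot F=2$, against the hypothesis. Otherwise its contraction gives an lc pair $(X_1,B_1+B_2)$ of rank 1 with $K+B_1+B_2\equiv0$. Consider a pencil spanned by multiples of $B_1$ and $B_2$. Its base locus is $B_1\cap B_2\ne\emptyset$. At these points the pair is analytically toric and the pencil is monomial. So the horizontal exceptional divisors $w_j$ have log discrepancy 0 for the pair. A component $F$ of a general member of the resolved pencil thus satisfies $K\cdot F=-\sum F\cdot w_j<0$. Hence $(X_1,B_1+B_2)$ is $\CC^*$--ruled, and so is $(X_0,B)$, a contradiction.

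Therefore $1<B^2<4/|G_x|$, and $|G_x|\le3$. Having no reflections, $G_x$ preserves both branches, so $B$ is singular. From $H^0(\omega_B)\neq0=H^1(\omega_{X_0})$ we get $K_{X_0}+B\sim0$. Thus $X_0$ is Gorenstein off $B$, and by adjunction it is smooth along $B\setminus\{x\}$. If $x$ had type $[3]$, we would have $B^2=K_{X_0}^2\in\frac13+\ZZ$, against $1<B^2<\frac43$. So $X_0$ is Gorenstein, and $1<K_{X_0}^2<4$.

\medskip
\noindent{\bf Case 2: the pair is plt.} Let $(\hat X,\hat B)$ be the index one cover of $K_{X_0}+B$, with group $\langle\sigma\rangle$ of order $m$ acting freely in codimension one. Then $\hat X$ is a Gorenstein del Pezzo surface of degree $mB^2>m$, and $\hat B$ is a smooth elliptic curve in its smooth locus. Since $B$ is rational, $m\in\{2,3,4,6\}$, and elements of order $2,3,4$ have respectively $4,3,2$ fixed points on $\hat B$.

Write $H^2(\hat X,\QQ)=\QQ\oplus V$, where $V$ has no non--zero invariants. By the Lefschetz formula, an element $\tau\ne1$ has $3+\tr(\tau|V)$ fixed points. If $r$ is the number of $(-2)$--curves on the minimal resolution of $\hat X$, then $\dim V+r=9-mB^2$.

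If $m=2$, we get $3-\dim V\ge4$, which is absurd. If $m=6$, then $\dim V\le2$. The inequality $\tr\sigma^3\ge1$ forces $V\ne0$ and $\sigma^3|_V=1$. Then $\tr\sigma^2=-1$, whereas $\sigma^2$ has at least three fixed points.

If $m=3$, then $\tr\sigma\ge0$, so $V=0$ and all fixed points lie on $\hat B$. Hence the singular points of $\hat X$ are permuted freely. As $r\le5$, the surface $\hat X$ is smooth or has type $3\sA_1$ and degree 6. The latter contradicts \eqref{eq:square}. So $\hat X=\PP^2$, and $X_0$ is the cubic surface of type $3\sA_2$.

If $m=4$, the inequalities $\tr\sigma\ge0$ and $\tr\sigma^2\ge1$ give $\dim V=1$ and $\sigma|_V=-1$. All fixed points of $\sigma^2$ lie on $\hat B$ and $r\le3$, so $\hat X$ is smooth. Hence $\hat X=\PP^1\times\PP^1$ and $\sigma$ exchanges the factors. At a fixed point of $\sigma$ the differential has trace 0 and square $-1$, so it has determinant 1. Thus $X_0$ is Gorenstein of degree 2.
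\end{proof}

\begin{lemma}\label{lem:place}
Let $X$ be thin and let $E$ be exceptional over $X$. There is at most one effective $\QQ$--divisor $M\equiv-K_X$ with $E(M)\ge A(E)$. If there is one and $E$ is nodal, then $E$ is harmless.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lc} we have $E(M)=A(E)$, and $H=-(K+E)$ is not big on $X_E$. It is the class of the proper transform of $M$, and $H\cdot E>0$, so it spans the second ray. By \eqref{eq:vol}, $H^2=K_X^2-A(E)^2/\theta(E)<0$. Hence $M=\gamma\Gamma$, where $\Gamma$ is the only curve in the second ray. This proves uniqueness.

Now let $E$ be nodal and let $p\in E$ be very general. We may assume that $Z$ is a log del Pezzo surface, so that $Q(E)<1$. On $X_E$ we have $(K+\gamma\Gamma)\cdot\Gamma=-E\cdot\Gamma<0$, so $\Gamma$ can be contracted. Let $(X_0,B)$ be the image of $(X_E,E)$. It is lc, $K_{X_0}+B\equiv0$, the surface $X_0$ is klt, and
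\[
B^2=E^2-\frac{(H\cdot E)^2}{H^2}=\frac1{Q(E)}>1.
\]
Since $X$ is not $\CC^*$--ruled, neither is $(X_0,B)$. By Lemma \ref{lem:CY}, the blow--up $Z_0$ of $X_0$ at $p$ is Gorenstein of degree 1 or 2.

On the blow--up of $X_E$ at $p$ one has $K+E+\gamma\Gamma\equiv0$. As $-K_Z$ is ample, every curve there meets $E\cup\Gamma$. So every curve of $Z_0$ meets the proper transform of $B$, which is numerically anticanonical. Hence $-K_{Z_0}$ is ample. The Bertini or Geiser involution of $Z_0$ takes $e$ to another $(-1)$--curve $C$. It lies in the smooth locus of $Z_0$, and $C\cdot B=1$.

The curves contracted by $\tilde Y\to Z_0$ go to singular points of $Z_0$ or to the image of $\Gamma$. The latter point is singular on $X_0$ or on $B$, because $\Gamma$ has log discrepancy $1-\gamma<1$ for $(X_0,B)$. So $C$ misses all these points. On $\tilde Y$ it is therefore a $(-1)$--curve meeting $\tilde D$ only once, on $E$. Then $C^2=e^2<0$ on $Z$, and $C$ spans the second ray.
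\end{proof}

\subsection{The proof of Theorem \ref{thm:conv}, (i)}
We use the following consequence of \cite[Theorem 1.2]{LS}. \emph{Let $(V,\Theta)$ be a projective lc surface pair with $K_V+\Theta\sim_\QQ0$, and let $w$ be a curve with coefficient larger than $12/13$ in $\Theta$. Then $-(K_V+w)$ is pseudo--effective.}

Let $X$ be thin, and suppose that an exceptional curve $w$ of its minimal resolution has $A(w)<1/13$. We show that every nodal divisor $E$ is harmless. Let $p\in E$ be very general, with $Z$ a log del Pezzo surface. Since $A(e)>1$, we have $A_Z(w)\le A(w)$. Apply the above statement to the minimal resolution $V$ of $Z$, where $K_V+\Theta$ is the pull--back of $K_Z+M_1$ and $M_1\sim_\QQ-K_Z$ is general. As $V$ is of Fano type, the pseudo--effective class $-(K_V+w)$ contains an effective $\QQ$--divisor. Its image $M\equiv-K_X$ on $X$ satisfies
\[
w(M)\ge A(w),\qquad e(M)\ge A(e)-1=A(E).
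\]
By the first inequality and Lemma \ref{lem:place}, $M$ does not depend on $p$. So its proper transform misses $p$, and $E(M)=e(M)\ge A(E)$. By Lemma \ref{lem:place} again, $E$ is harmless.

By Corollary \ref{cor:harmless}, $X$ is not sporadic. Finiteness follows from Proposition \ref{prop:rigid}. \qed

\subsection{Surfaces with at most one non--Du Val point}\label{ssec:one}
Let $Y_0$ be a weak del Pezzo surface of degree $d\le3$ with $9-d$ curves of self--intersection $-2$. Let $R$ be their sum, and let $T\in|-K_{Y_0}|$ be irreducible and nodal. Such pairs exist exactly for the following types of $R$:
\[
\begin{array}{ll}
d=1:&\sE_8,\ \sD_8,\ \sA_1+\sE_7,\ \sA_2+\sE_6,\ \sA_3+\sD_5,\ \sA_8,\ \sA_1+\sA_7,\ 2\sA_4,\ \sA_1+\sA_2+\sA_5;\\
d=2:&\sE_7,\ \sA_1+\sD_6,\ \sA_7,\ \sA_2+\sA_5,\ \sA_1+2\sA_3;\\
d=3:&\sE_6,\ \sA_1+\sA_5,\ 3\sA_2.
\end{array}
\]
The type determines the pair, and there is an automorphism exchanging the branches of $T$ (see \cite[Proposition 1.5 and Table 1]{PP1}).

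Make the weighted blow--up of the node of $T$, with coprime weights $u,v\ge1$ along the branches, and call $\Gamma$ its exceptional curve. The proper transform of $T$ has self--intersection $-N/uv$, where
\[
N=(u+v)^2-duv.
\]
Contracting it together with $R$, we get a log del Pezzo surface $X(R,u,v)$ of rank 1, on which $-K\sim\Gamma$ and $K^2=d/N$. Besides $R$, it has one cyclic point of order $N$. We denote by $P$ the chain resolving this point.

\begin{prop}\label{prop:one}
A thin surface with only Du Val points has type $4\sA_2$. A thin surface with exactly one non--Du Val point is one of the surfaces $X(R,u,v)$.
\end{prop}

\begin{proof}
In the first case $K_X^2=1$ by Proposition \ref{prop:rigid}, so $|G_x|\le3$ for all $x$. The only such type in the Gorenstein list \cite[Table 1]{PP1} is $4\sA_2$.

In the second case, let $Y$ be the minimal resolution, $P$ the curve over the non--Du Val point and $R$ the rest of the exceptional divisor. Then $K_Y\cdot(K_Y+P)=1$, $P\cdot(K_Y+P)=-2$ and $|2K_Y+P|=\emptyset$. By Riemann--Roch there is $\Theta\in|-K_Y|$ containing $P$. By Lemma \ref{lem:lc} it is reduced and nodal, hence a cycle of rational curves. By Theorem \ref{thm:MT} its image $\Gamma$ on $X$ is irreducible. So $\Theta=\Gamma+P$, and $\Theta$ is disjoint from $R$.

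Consider any reducible cycle obtained from $\Theta$ by blowing up nodes and contracting components. It has no component of self--intersection $\ge0$. Otherwise, after blowing up further nodes, this component would be a fibre of a ruling meeting the cycle twice and missing $R$, and $X$ would be $\CC^*$--ruled. On the other hand the cycle supports a big divisor, so it is not negative semidefinite. Hence it contains a $(-1)$--curve.

We can therefore contract $(-1)$--curves, beginning with $\Gamma$, until $\Theta$ becomes an irreducible nodal curve $T$ with $T^2>0$. Blowing up the node, we see that $T^2\le3$. The surface so obtained has Picard number one more than the number of components of $R$, as required.
\end{proof}

\begin{corollary}\label{cor:nine}
If the minimal resolution of a thin surface has at most nine exceptional curves, its type is $4\sA_2$ or one of the following:
\[
\begin{array}{ll}
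R+[3],& R=\sA_8,\ \sA_1+\sA_7,\ 2\sA_4,\ \sA_1+\sA_2+\sA_5;\\
R+[3,2],& R=\sA_7,\ \sA_2+\sA_5,\ \sA_1+2\sA_3;\\
R+[3,2,2],& R=\sA_1+\sA_5,\ 3\sA_2.
\end{array}
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:rigid} there are eight $(-2)$--curves and at most one further curve, which is a $(-3)$--curve. If it is the $i$--th from one end of $P$ and the $j$--th from the other, then $K_X^2=ij/N$. So $ij=d\le3$ and $N=2d+1$. The inequality $d\,|G_x|<4N$ selects the above types of $R$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:conv}, (ii)}\label{ssec:ii}
We begin with a computation. Let $E$ be a $(-2)$--curve over a Du Val point and let $p$ be a general point of $E$. Consider a class $\bar C-ne$, with $n\ge0$, which has intersection $-1$ with $K_{\tilde Y}$, $1$ with $E$, and $0$ with the other components of $\tilde D$. Then
\begin{equation}\label{eq:self}
\bar C\equiv(n+1)\Big(\frac{L}{K_X^2}-\omega_E\Big),\qquad\text{and}\qquad(\bar C-ne)^2=-1\iff Q(E)=\frac{n-1}{n+1}.
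\end{equation}

\begin{claim}\label{cl:harmless}
If $X$ is as in Proposition \ref{prop:one} and its type is not $\sA_7+[3,2]$, then all nodal divisors over $X$ are harmless.
\end{claim}

\begin{proof}[Proof of the Claim]
For type $4\sA_2$, apply Lemma \ref{lem:place} to the anticanonical curves through the singular points. For $X=X(R,u,v)$, the same lemma with $M=\Gamma$ takes care of the nodal divisors over $P$.

Let $E$ lie over a point $x$ of $R$, with $Q(E)<1$. Then $A(E)$ is an integer, and $Q(E)\ge A(E)^2(N/d-|G_x|/4)$ by \eqref{eq:vol}. Hence
\[
|G_x|/4<N/d<|G_x|/4+1.
\]
Since $P$ is not Du Val, the values of $N$ are $3,7,13,19,21,31,\dots$ for $d=1$, they are $5,10,13,17,25,26,\dots$ for $d=2$, and $7,13,19,21,\dots$ for $d=3$. Comparing with the list of types of $R$, we find the case $d=2$, $N=5$, $R=\sA_7$, which is excluded, and four more. In these $N/d-|G_x|/4\ge1/3$, so $A(E)=1$ and $Q(E)=N/d-\theta(E)$. Up to reversing a chain, the possibilities are:
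\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c}
R&P&K_X^2&E&Q(E)&n&\bar C_0\\\hline
\sA_8&[3]&1/3&E_4&7/9&8&27L-9\omega_E\\
\sE_7&[4,3,2,2]&2/25&\text{branching curve}&1/2&3&50L-4\omega_E\\
\sA_1+\sA_5&[3,2,2]&3/7&E_3&5/6&11&28L-12\omega_E\\
\sE_6&[3,2,3,2]&3/19&\text{branching curve}&1/3&2&19L-3\omega_E
\end{array}
\]
We work on the minimal resolution, and we may assume that $Z$ is a log del Pezzo surface. The classes $\bar C_0$ are integral, because $NL$ and $(n+1)\omega_E$ are. By \eqref{eq:self} and Lemma \ref{lem:class}, the link is birational and $\Delta\cdot C$ is at least the coefficient of $E$ in $\Delta$. In the four cases this coefficient is $\frac{20}{29},\frac{12}{13},\frac35,\frac67$. The coefficients on $P$ are at most $\frac13,\frac{18}{25},\frac37,\frac{12}{19}$. So $C$ meets the connected component of $\tilde D$ containing $E$.

On this connected component $\theta_Z$ is at least $\frac23,\frac{19}{26},\frac35,\frac23$ respectively, and on the others it is at least $\frac13,\frac7{25},\frac37,\frac13$. The four sums are at least 1. Since $C^2<0$ on $Z$, \eqref{eq:image} shows that $C$ meets no other connected component. Finally, the coefficients of $\Delta$ decrease strictly along the chains of $(-2)$--curves issuing from $E$. So $C$ meets $E$ only.
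\end{proof}

By Corollary \ref{cor:harmless}, it remains to prove that the surface $X=X(\sA_7,2,1)$, of type $\sA_7+[3,2]$, is sporadic. It is thin because $K_X^2=2/5$. On its minimal resolution $Y$, take a very general point $p$ of the third curve $E_3$ of $\sA_7$. Then $Q(E_3)=5/8$, and $Z$ has type $[2,2,3,2,2,2,2]+[3,2]$. On $Z$ one has $-K_Z=L-e$, $e^2=-8/23$ and $K_Z^2>0$.

\begin{claim}\label{cl:ample}
The divisor $-K_Z$ is ample.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise there is a curve $\Lambda\equiv\lambda L-me$ on $Z$, different from $e$, with $K_Z\cdot\Lambda\ge0$. Set $y=\Lambda\cdot e=\frac8{23}m$. Then $y\ge\frac25\lambda$, and
\[
\Lambda^2=\tfrac25\lambda^2-\tfrac{23}8y^2\le-\tfrac38y^2.
\]
Let $n\le y$ be the multiplicity at $p$ of the proper transform of $\Lambda$ on $Y$. If $n=0$, then $m=E_3(\Lambda)\le\lambda$ by Lemma \ref{lem:lc}, against $m\ge\frac{23}{20}\lambda$. So $n\ge1$, and the curve moves with $p$. An irreducible curve moving in a non--trivial family with a point of multiplicity $n$ has self--intersection at least $n(n-1)$, see \cite{EL}. Hence the proper transform $\tilde\Lambda$ on $\tilde Y$ has $\tilde\Lambda^2\ge-n$, and
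\[
0\le s:=\Lambda^2-\tilde\Lambda^2\le n-\tfrac38n^2.
\]
Thus $n\le2$ and $s\le\frac58$. On the long chain $\theta_Z\ge\frac{15}{23}>\frac58$, so $\tilde\Lambda$ misses it by \eqref{eq:image}. It follows that $y=n$ and $s\in\{0,\frac25,\frac35\}$. Now $2\lambda=5L\cdot\Lambda$ is an integer, and $(2\lambda)^2=10\Lambda^2+\frac{115}4n^2$. This forces $n=2$, $\tilde\Lambda^2=-2$ and $s\in\{0,\frac25\}$. Then $(2\lambda)^2$ equals 95 or 99, which is absurd.
\end{proof}

Suppose that $Z$ is not $\CC^*$--ruled. Then the link at $p$ is birational, and $X'$ is thin by Proposition \ref{prop:thin}. The divisor $D'$ has nine irreducible components and at most two connected components. By Corollary \ref{cor:nine}, it has type $\sA_8+[3]$ or $\sA_7+[3,2]$. This is possible only if $C$ meets $\tilde D$ just once, on $E_3$. But then \eqref{eq:self} gives $C\cdot e=13/3$, a contradiction.

So $Z$ is $\CC^*$--ruled. Given a cluster $\fK$ on $Y$, choose $p$ outside its support. Then $\cV(D,\fK)$ is exceptional over $Z$, and it is contractible by Lemma \ref{lem:ruling}. This ends the proof of Theorem \ref{thm:conv}. \qed

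\section{Applications}\label{sec:appl}

The first application shows that Theorem \ref{thm:CC} is sharp as regards the number of connected components.

\begin{prop}\label{prop:two}
There are non--contractible pairs $(S,D)$ with $\kod(S,D)=-\infty$ in which $D$ is a disjoint union of two chains of smooth rational curves.
\end{prop}

\begin{proof}
The infinitely many surfaces $X(\sA_8,u,v)$ are thin and have two singular points, both cyclic. They are not sporadic. By Claim \ref{cl:harmless} and the proof of Corollary \ref{cor:harmless}, each of them has a non--contractible nodal resolution.
\end{proof}

The second application concerns the number of irreducible components.

\begin{theorem}\label{thm:nine}
Assume that $\kod(S,D)=-\infty$ and that $D$ has at most nine irreducible components. Then $(S,D)$ is not contractible if and only if the components of $D$ include, as divisors over $S$, the exceptional curves of the minimal resolution of a log del Pezzo surface of rank $1$ of one of the types
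\[
4\sA_2,\qquad 2\sA_4+[3],\qquad \sA_2+\sA_5+[3,2],\qquad \sA_1+2\sA_3+[3,2].
\]
All four types exist.
\end{theorem}

\begin{proof}
The four types are realized by the construction of \S\ref{ssec:one}, with $(u,v)=(1,1)$ or $(2,1)$. By Corollaries \ref{cor:core} and \ref{cor:nine}, we only have to examine the minimal resolutions $(Y,D)$ of the ten types in Corollary \ref{cor:nine}. When $P$ is not Du Val we write $P=T_1+\dots+T_d$, with $T_1^2=-3$, and we set $\tau=\omega_{T_1}$, so that $L=-K_Y-\tau$.

\medskip
\noindent{\bf The four types in the statement.} We apply Corollary \ref{cor:descent}. All log discrepancies exceed $1/2$, so $A(e)>1$ at the nodes. The components of $D$ are harmless by Claim \ref{cl:harmless}. For $p=T_1\cap T_2$, the curve $\Gamma$ spans the second ray and the link is stationary.

Up to reversing chains, the other nodes are those in the table below. The curves $E_i$ and the divisors $\omega_i$ refer to the chain containing $p$.
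\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{type}&p&\bar C_0&n&C_0\text{ meets}\\\hline
4\sA_2&E_1\cap E_2&L-\omega_1-\omega_2&0&E_1,E_2\\\hline
2\sA_4+[3]&E_1\cap E_2&5L-\tau-\omega_1-2\omega_2&1&E_2,T_1\\
&E_2\cap E_3&3L-\omega_2-\omega_3&0&E_2,E_3\\\hline
\sA_2+\sA_5+[3,2]&E_1\cap E_2\text{ in }\sA_2&10L-4\omega_1-4\omega_2&3&E_1,E_2\\
&E_1\cap E_2\text{ in }\sA_5&\frac52L-\omega_1-\omega_2&0&E_1,E_2\\
&E_2\cap E_3\text{ in }\sA_5&\frac32L-\tau-\omega_3&0&E_3,T_1\\\hline
\sA_1+2\sA_3+[3,2]&E_1\cap E_2\text{ in }\sA_3&4L-\tau-2\omega_1-\omega_2&1&E_1,T_1
\end{array}
\]
Except in the fifth and sixth rows, $\bar C_0$ is an integral combination of $K_Y$ and components of $D$. In the sixth row it is the pull--back of $-\frac12K_{Y_0}-\omega_3$. This class is integral. Indeed, $K_{Y_0}$ and $R$ span a sublattice of index 6 in $\Pic(Y_0)$, and it is the only element of order 2 in the discriminant group with integral square. The fifth class differs from the sixth by an integral one. The other hypotheses of Lemma \ref{lem:class} follow by direct computation.

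So, if $Z$ is a log del Pezzo surface, the link is birational and $\Delta\cdot C\ge\Delta\cdot e\ge\frac23$. The non--Du Val points of $Z$ are chains $[3,2,\dots,2]$ of length $k\le4$. On such a chain $\Delta$ has coefficients $\frac k{2k+1},\dots,\frac1{2k+1}$. Hence $C$ meets two of these chains. It meets no terminal $(-2)$--curve, because $\frac15+\frac49<\frac23$. It meets no inner curve, because \eqref{eq:image} would give $C^2\ge-1+\frac67+\frac13>0$ on $Z$.

Thus $C$ joins two $(-3)$--curves, and its contraction turns two chains of lengths $k,k'$ into $\sA_{k+k'}$. For $4\sA_2$ there is no choice, and the link is stationary. In the other cases, a choice of the two chains which changes the type gives
\[
K_{X'}^2\cdot|\det D'|\in\{21,24,40,45,48\},
\]
against \eqref{eq:square}. So all links are stationary, and $(Y,D)$ is not contractible.

\medskip
\noindent{\bf The other six types.} We show that $D$ is contractible or contains the configuration $4\sA_2$. By Theorem \ref{thm:main}, $D$ is contractible as soon as its components are exceptional over a log del Pezzo surface of rank 1 which is not thin. The type $\sA_7+[3,2]$ is covered by Theorem \ref{thm:conv}, (ii).

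For $R+[3,2,2]$, contract $\Gamma$, blow up $T_1\cap T_2$ and contract $T_3$. We get the minimal resolution of a surface of degree 1 and type $R+\sA_2$, whose exceptional curves are $R,T_1,T_2$. For $R=\sA_1+\sA_5$ it is not thin, and for $R=3\sA_2$ it has type $4\sA_2$.

For $\sA_8+[3]$ and $\sA_1+\sA_7+[3]$, the lattice $R$ has index 3, respectively 4, in $K_{Y_0}^\perp$. So the class $-K_{Y_0}-\omega_3$, respectively $-K_{Y_0}-\omega_4$, is integral. It has square and canonical degree $-1$ and is non--negative on $R$. Hence it is a $(-1)$--curve, which joins $T_1$ to $E_3$, respectively $E_4$. Contract it on $Y$ and blow up $E_3\cap E_4$. In the first case we get the type $\sA_4+[3,2,2,2,2]$ with $K^2=5/11$, which is not thin. In the second we get $\sA_1+\sA_5+[3,2,2]$, which was treated above.

For $\sA_1+\sA_2+\sA_5+[3]$, consider the integral class $\omega=\omega_1+\omega_2+\omega_3$ on $\sA_5$, and set $h=-3K_{Y_0}-\omega$. Then $h^2=1$ and $-K_{Y_0}\cdot h=3$. For a root $\alpha$ we have $|\omega\cdot\alpha|\le3$, since $\omega^2=-8$ and $\omega$ is not divisible by 2. So $h$ is non--negative on all $(-1)$--curves, and on $R$. Hence it defines a birational morphism $Y_0\to\PP^2$, which maps $E_2$ and $E_3$ to lines. It is an isomorphism near $p=E_2\cap E_3$ and near the node of $T$.

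Let $\Lambda$ be the proper transform of the line through these two points. Then $-K_{Y_0}\cdot\Lambda=T\cdot\Lambda\ge2$. If equality held, we would have $\Lambda^2=0$, and \eqref{eq:image} on the anticanonical model of $Y_0$ would give $4\ge-(\omega_2+\omega_3)^2=\frac{29}6$. So $\Lambda\sim h$. On the blow--up of $Y$ at $p$, the curves $T_1,\Lambda,E_1,E_2$ form a chain $[3,1,2,3]$, disjoint from the other components of $D$. This chain contracts to a smooth point. What remains is the minimal resolution of a log del Pezzo surface of rank 1 with six exceptional curves, which is not thin by Proposition \ref{prop:rigid}.
\end{proof}

\begin{remark}
Two questions remain open. One is to list the finitely many sporadic surfaces with more than one non--Du Val point. The other is whether the number of components of a minimal counterexample to Problem \ref{prob} is bounded. By Corollary \ref{cor:core}, a bound would mean that there are only finitely many minimal counterexamples in all.
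\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem{CC1} A. Calabri, C. Ciliberto, \emph{On Cremona contractibility of unions of lines in the plane}, Kyoto J. Math. \textbf{57} (2017), 55--78.

\bibitem{CC2} A. Calabri, C. Ciliberto, \emph{Contractible curves on a rational surface}, arXiv:1611.02949.

\bibitem{dFEM} T. de Fernex, L. Ein, M. Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem{EL} L. Ein, R. Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem{FZ} H. Flenner, M. Zaidenberg, \emph{$\QQ$--acyclic surfaces and their deformations}, Contemp. Math. \textbf{162} (1994), 143--208.

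\bibitem{HP} P. Hacking, Yu. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem{Ii} S. Iitaka, \emph{Characterization of two lines on a projective plane}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 432--448.

\bibitem{Is} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem{KMc} S. Keel, J. McKernan, \emph{Rational curves on quasi--projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no. 669.

\bibitem{KoM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KuM} N. M. Kumar, M. P. Murthy, \emph{Curves with negative self intersection on rational surfaces}, J. Math. Kyoto Univ. \textbf{22} (1982/83), 767--777.

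\bibitem{La} J. Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024); arXiv:2005.14544.

\bibitem{LS} J. Liu, V. V. Shokurov, \emph{Optimal bounds on surfaces}, arXiv:2305.19248.

\bibitem{Me} M. Mella, \emph{Cremona equivalence and log Kodaira dimension}, arXiv:2509.02277.

\bibitem{MP} M. Mella, E. Polastri, \emph{Equivalent birational embeddings II: divisors}, Math. Z. \textbf{270} (2012), 1141--1161.

\bibitem{MT} M. Miyanishi, S. Tsunoda, \emph{Logarithmic del Pezzo surfaces of rank one with non--contractible boundaries}, Japan. J. Math. \textbf{10} (1984), 271--319.

\bibitem{PP1} K. Palka, T. Pe\l ka, \emph{On the structure of open del Pezzo surfaces}, arXiv:2412.07458.

\bibitem{PP2} K. Palka, T. Pe\l ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.

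\end{thebibliography}

\end{document}
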